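\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\cost}{\mathsf{space}}
\newcommand{\costA}{\mathsf{space}_{\mathrm{Arn}}}

\title{On the space complexity of Krylov orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the memory needed to generate an orthonormal basis of the Krylov spaces of a matrix $A$, with one product by $A$ per step. The Faber--Manteuffel theorem tells when a single short recurrence does the job. Coupled recurrences apply to more matrices: Barth and Manteuffel showed that they exist when $A^*$ is a rational function of $A$ up to a matrix of low rank.

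We characterize the matrices that admit a short recurrence of any form. For every $A$, we give an exact formula for the number of vectors that must be stored. For nonderogatory matrices, the formula shows that the Barth--Manteuffel condition is necessary. For other matrices the condition is not necessary, and the formula says how to correct it. We also prove that nonlinear algorithms do not help: if recurrences need $\ell$ vectors of length $N$, then every continuous algorithm stores $\Omega(\ell N)$ real numbers.
\end{abstract}

\maketitle

\section{Introduction}

Iterative solvers access a large matrix $A$ through its products with vectors. The optimal solvers, such as conjugate gradients and GMRES, rest on an orthogonal basis of the Krylov spaces $\spn\{v,Av,A^2v,\ldots\}$, which is built one vector at a time. In general, each new vector is orthogonalized against all earlier ones, so the memory grows with the number of steps. For Hermitian $A$, two vectors suffice. Which other matrices can be handled in bounded memory?

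In 1981, Golub asked whether a three-term method of conjugate gradient type exists for nonsymmetric matrices. Faber and Manteuffel~\cite{FM84} answered the question for recurrences that orthogonalize against the last few basis vectors. Unless the minimal polynomial of $A$ has small degree, such a recurrence exists for all starting vectors exactly when $A^*$ is a polynomial of low degree in $A$. See~\cite{LS08,FLT08} for other proofs and for the history, including the related work of Voevodin and Tyrtyshnikov.

Their theorem concerns one shape of recurrence, and other shapes can do better. A typical unitary matrix fails the Faber--Manteuffel condition, yet two coupled recurrences generate its basis~\cite{Gragg93,JR94}. Barth and Manteuffel~\cite{BM00} extended this to all matrices for which $A^*q(A)-p(A)$ has low rank, where $p,q$ are polynomials of low degree. This condition was studied further in~\cite{Liesen07,BR08,BMV18}. It is a sufficient condition. To the best of our knowledge, necessary conditions were obtained only for restricted forms of recurrences~\cite{Barth96}, and the problem of characterizing the matrices with a short recurrence of arbitrary form has remained open.

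We solve this problem. Our approach comes from the work of Andersson and Yehudayoff on online convolution~\cite{AY25}. They cut a stream at a fixed time, and use the Borsuk--Ulam theorem to show that a continuous state is at least as large as the rank of the block that links the past to the future. Kronecker's theorem on Hankel matrices then ties this rank to the degree of a rational function. We view orthogonalization as a streaming problem and follow the same two steps. Our blocks are not Hankel matrices, and most of the work goes into proving a replacement for Kronecker's theorem.

\subsection{The model}

Let $A\in\C^{N\times N}$, and let $d$ be the degree of its minimal polynomial. The matrix is \emph{nonderogatory} if $d=N$. Denote by $\Pol_t$ the space of polynomials of degree less than $t$. For a vector $v$, let
$$K_t(v)=\{a(A)v: a\in\Pol_t\},\qquad K(v)=K_d(v).$$
The \emph{grade} of $v$ is $g=\dim K(v)$. Almost every $v$ has grade $d$. For $v\neq0$, the \emph{Arnoldi vectors} $v_1,\ldots,v_g$ are obtained by applying Gram--Schmidt to $v,Av,\ldots,A^{g-1}v$.

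We consider two models. In the first, an algorithm holds a few vectors. In each step it multiplies the current Arnoldi vector by $A$, and replaces the vectors it holds by linear combinations of them and of the product. Only the span of the stored vectors matters.

\begin{definition}[recurrence]
A recurrence of length $\ell$ for $(A,v)$ is a sequence of subspaces $S_1,\ldots,S_g$ of $\C^N$, each of dimension at most $\ell$, so that
$$v_t\in S_t\quad (t\le g)\qquad\text{and}\qquad S_{t+1}\subseteq S_t+\spn\{Av_t\}\quad (t<g).$$
Denote by $\len(A)$ the least $\ell$ so that $(A,v)$ has a recurrence of length $\ell$ for every $v\ne0$.
\end{definition}

The coefficients are not restricted in any way. The definition therefore covers the recurrences of Faber and Manteuffel, the multiple recursions of Barth and Manteuffel, and every other way of coupling auxiliary vectors. The Lanczos recurrence has length two.

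The second model drops linearity. It adapts the streaming model of~\cite{AY25}. For a single pair $(A,v)$ the answers could be hard-wired, so we ask the algorithm to work in every orthonormal coordinate system. That is, the instances are the pairs $(UAU^*,Uv)$ with $U$ unitary. We also let the algorithm choose which vectors it multiplies by the matrix.

\begin{definition}[continuous algorithm]
An algorithm with buffer size $\beta$ for $(A,v)$ consists of vectors $x_t\in K_t(v)$ for $t<g$, and of states $\sigma_t(U)\in\R^\beta$ for $t\le g$ that depend continuously on the unitary matrix $U$. There must be maps $F_t,G_t,G'_t$ so that for all $U$,
$$G_t(\sigma_t(U))=Uv_t,\qquad G'_t(\sigma_t(U))=Ux_t,\qquad \sigma_{t+1}(U)=F_t\big(\sigma_t(U),\,UAx_t\big).$$
Denote by $\cost(A)$ the least $\beta$ so that such an algorithm exists for every $v\neq0$. Define $\costA(A)$ in the same way, with the restriction that $x_t=v_t$.
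\end{definition}

In words, the algorithm outputs the $t$'th Arnoldi vector of its instance, names the vector $Ux_t$, and receives the product of $UAU^*$ with that vector. The maps $F_t,G_t,G_t'$ are arbitrary and may depend on $(A,v)$, so all inner products are available for free. The first state is an arbitrary continuous function of the instance, which allows for preprocessing. Some regularity must be assumed, since otherwise all the data can be packed into one real number.

\subsection{Rational adjoints}

The space complexity turns out to be governed by how close $A^*$ is to a rational function of $A$. Write $\deg(p,q)=\max\{\deg p,\deg q\}$.

\begin{definition}
The defect of $A$ is
$$\delta(A)=\min\Big\{\deg(p,q)+\deg c+\rank\Big(c(A^*)\big(A^*q(A)-p(A)\big)\Big)\Big\},$$
where the minimum is over polynomials $p,q,c$ with $q\ne0$ and $c\neq0$.
\end{definition}

Let us look at some examples. A Hermitian matrix has $A^*-A=0$, and a unitary matrix has $A^*A-I=0$, so both have defect at most one. If $A^*-A$ has rank $\kappa$, then the defect is at most $\kappa+1$. These examples have $c=1$, which is the case considered by Barth and Manteuffel.

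If $A$ is nonderogatory, then the kernel of $c(A^*)$ has dimension at most $\deg c$, so the minimum is always attained with $c=1$. In general, the factor $c$ is needed. Let $D$ be a Hermitian $n\times n$ matrix with distinct eigenvalues, and let
\begin{equation}\label{eq:example}
A=\begin{pmatrix}D&I\\0&0\end{pmatrix}.
\end{equation}
Then $A^*(A^*A-A^2)=0$, so $\delta(A)\le3$. On the other hand, the lower-left block of $A^*q(A)-p(A)$ is $q(D)$, which has rank at least $n-\deg q$. So with $c=1$, the quantity being minimized is at least $n=N/2$.

\subsection{Results}

Our main result is that the defect determines the length of the shortest recurrence.

\begin{theorem}\label{thm:len}
For every matrix $A$,
$$\len(A)=1+\min\Big\{\delta(A),\ \Big\lfloor\frac{d-1}{2}\Big\rfloor\Big\}.$$
\end{theorem}

The second term in the minimum is available for every matrix, and corresponds to recurrences that are not short. The theorem contains the converse to the result of Barth and Manteuffel.

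\begin{corollary}\label{cor:BM}
Let $A$ be nonderogatory and let $N\ge2s+3$. Then $\len(A)\le s+1$ if and only if there are polynomials $p$ and $q\neq0$ so that
$$\deg(p,q)+\rank\big(A^*q(A)-p(A)\big)\le s.$$
\end{corollary}

The matrix~\eqref{eq:example} has $\len(A)\le4$, so the converse is false without the assumption that $A$ is nonderogatory.

Can a nonlinear algorithm do better than a recurrence? The next theorem says that it can gain at most a constant factor.

\begin{theorem}\label{thm:space}
Let $s=\len(A)-1$. For every integer $0\le k\le s$,
\begin{align*}
2(k+1)(N-2k-1)&\le\costA(A)\le2(s+1)N,\\
(k+2)(N-2k-1)&\le\cost(A)\le\costA(A).
\end{align*}
In particular, for $N\ge4$,
$$\tfrac18\,N\cdot\len(A)\le\cost(A)\le2N\cdot\len(A).$$
\end{theorem}

When $s=o(N)$, the choice $k=s$ determines $\costA(A)$ up to a factor of $1+o(1)$. For $\cost(A)$ a factor of at most $2+o(1)$ remains, and we do not know whether it can be removed.

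When the recurrence is much shorter than $d$, only two rational functions can occur. They correspond to a line and to a circle.

\begin{theorem}\label{thm:circle}
Let $s\ge1$ and $d\ge s^2+4$. Then $\len(A)\le s+1$ if and only if there are a matrix $\tilde A=\alpha A+\gamma I$ with $\alpha\ne0$, a matrix
$$T\in\{\tilde A^*-\tilde A,\ \tilde A^*\tilde A-I\},$$
and non-zero polynomials $a,c$ so that
$$\deg a+\deg c+\rank\big(c(A^*)\,T\,a(A)\big)\le s-1.$$
If $A$ is nonderogatory, then the last condition can be replaced by $\rank T\le s-1$.
\end{theorem}

For the case $A^*=r(A)$, with no low-rank term, Liesen~\cite{Liesen07} proved that a rational function $r$ of degree at least two forces $A$ to have $O(\deg r)$ distinct eigenvalues.

\subsection{Applications}

A method of conjugate gradient type for $Ay=v$ outputs, at step $t$, the point of $K_t(v)$ that is closest to the solution in a given inner product. Its search directions are the Arnoldi vectors for that inner product. Our results hold for every inner product, with $A^*$ the corresponding adjoint. In Section~\ref{sec:iterates} we show that, up to one vector, the lower bounds also hold for algorithms that output only the iterates.

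Minimal residual methods, such as GMRES, use the inner product $\langle Ax,Ay\rangle$ for an invertible $A$. The adjoint of $A$ in this inner product is $A^{-1}A^*A$, so the defect does not change. Theorem~\ref{thm:len} therefore also gives the number of vectors needed to generate their search directions.

For nonderogatory matrices, Theorem~\ref{thm:circle} says that the search for short optimal recurrences is complete. Up to shifting and scaling, the only candidates are the nearly Hermitian matrices, as in~\cite{BR08}, and the nearly unitary ones, as in~\cite{BM00,BMV18}.

\begin{remark}
As in the Faber--Manteuffel theorem, we assume exact arithmetic and one product with $A$ per step. We make no claim about methods that use several products per step, or that give up exact optimality.
\end{remark}

\section{A lower bound mechanism}\label{sec:mech}

In this section, we reduce both models to ranks of submatrices. Fix $v\neq0$ of grade $g$, write $K_t=K_t(v)$, and let $P_t$ be the orthogonal projection onto $K_t$. The Hessenberg matrix $H$ is defined by $H_{i,j}=\langle Av_j,v_i\rangle$. For $t+j\le g$, denote by $H^{(t,j)}$ its $t\times j$ block in rows $1,\ldots,t$ and columns $t+1,\ldots,t+j$. An empty block has rank zero and is considered invertible when $t=j=0$.

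Suppose that $t+j<g$, and let
$$Q'=\spn\{v_{t+1},\ldots,v_{t+j}\},\qquad Q=\spn\{v_{t+1},\ldots,v_{t+j+1}\}.$$
Because $AQ'\subseteq K_{t+j+1}=K_t\oplus Q$, we have $Q+AQ'=Q\oplus P_tAQ'$. Hence
\begin{equation}\label{eq:cut}
\dim(Q+AQ')=j+1+\rank H^{(t,j)}.
\end{equation}

The first lemma is a version of the realization theorem for time-varying linear systems; see~\cite{DV98}.

\begin{lemma}[short recurrence, small rank]\label{lem:linear}
The shortest recurrence for $(A,v)$ has length
$$1+\max_{t+j<g}\rank H^{(t,j)}.$$
\end{lemma}

\begin{proof}
In every recurrence, $Q+AQ'\subseteq S_{t+1}+AQ'$. Since $\dim AQ'\le j$, equation~\eqref{eq:cut} gives $\dim S_{t+1}\ge1+\rank H^{(t,j)}$.

Conversely, for $0\le t<g$ let
$$S_{t+1}=\spn\big(\{v_{t+1}\}\cup\{P_tAv_i: t<i<g\}\big).$$
Its dimension is $1+\rank H^{(t,g-1-t)}$. For $1\le t\le i<g$, we have
$$P_tAv_i=P_{t-1}Av_i+H_{t,i}v_t\in S_t.$$
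In addition, $v_{t+1}$ is a multiple of $Av_t-P_tAv_t$. So $S_{t+1}\subseteq S_t+\spn\{Av_t\}$.
\end{proof}

For continuous algorithms, counting dimensions is replaced by topology, as in~\cite{AY25}.

\begin{theorem*}[Borsuk--Ulam]
Let $\beta<m$. Every continuous map from the unit sphere of $\R^m$ to $\R^\beta$ takes the same value at some pair of antipodal points.
\end{theorem*}

\begin{lemma}[invertible block, large buffer]\label{lem:BU}
Assume that $g\ge2k+1$ and that $H^{(k,k)}$ is invertible. Then every continuous algorithm for $(A,v)$ has
$$\beta\ge(k+2)(N-2k-1).$$
If $x_t=v_t$ for all $t$, then $\beta\ge2(k+1)(N-2k-1)$.
\end{lemma}

\begin{proof}
Take $Q',Q$ as above with $t=j=k$, and let
$$X=\spn\{x_{k+1},\ldots,x_{2k}\},\qquad M=Q+X+AX\subseteq K_{2k+1}.$$
Let $Z$ be the orthogonal complement of $AX$ in $M$. We first prove that
\begin{equation}\label{eq:BU}
\beta\ge2\dim Z\cdot\dim M^\perp.
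\end{equation}

Consider the linear maps $E$ on $\C^N$ that vanish on $Z^\perp$ and have range in $M^\perp$. They form a real vector space whose dimension is the right-hand side of~\eqref{eq:BU}. For such an $E$ of Frobenius norm one, let
$$J=E-E^*,\qquad U_E=\exp(J).$$
The matrix $U_E$ is unitary, and it fixes $AX$ pointwise because $J$ vanishes on $AX$. So in all the instances $U_E$, the algorithm receives the same products at times $k+1,\ldots,2k$.

Suppose that~\eqref{eq:BU} fails. By the Borsuk--Ulam theorem, there is an $E$ of norm one with $\sigma_{k+1}(U_E)=\sigma_{k+1}(U_{-E})$. The two runs then have the same states at times $k+1,\ldots,2k+1$, and hence the same outputs. Thus $U_E$ and $U_{-E}$ agree on $Q+X$. They also agree on $AX$, so they agree on $Z$. Now,
$$U_E-U_{-E}=2\sinh(J)=2\psi(J)J,\qquad\text{where }\psi(z)=\frac{\sinh z}{z}.$$
The matrix $\psi(J)$ is invertible because $\|J\|\le2<\pi$. So $J$ vanishes on $Z$. But $J$ agrees with $E$ on $Z$, so $E=0$, which is a contradiction.

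It remains to estimate the dimensions. We have $\dim M^\perp\ge N-2k-1$, and by~\eqref{eq:cut}, $\dim(Q+AQ')=2k+1$. If $x_t=v_t$ for all $t$, then $M=Q+AQ'$, and so $\dim Z\ge k+1$.

In general, $AX\subseteq M$ has codimension at most $\dim(Q'+X)-\dim X$ in $A(Q'+X)$. In addition, $Q'+X$ is a proper subspace of $M$, because it lies in $K_{2k}$ and $v_{2k+1}\in M$. Therefore,
\begin{align*}
2k+1\le\dim(M+AQ')&\le\dim M+\dim(Q'+X)-\dim X\\
&\le2\dim M-1-\dim X.
\end{align*}
Since $\dim X\le k$, we get
\[
\dim Z\ge\dim M-\dim X\ge k+1-\tfrac12\dim X\ge\tfrac k2+1.\qedhere
\]
\end{proof}

\section{Rank and rationality}\label{sec:rank}

In this section, we show that the defect controls the ranks of the blocks $H^{(t,j)}$. For $c=1$, the upper bound is essentially in~\cite{BM00,BMV18}. We denote by $\bar c$ the polynomial obtained from $c$ by conjugating the coefficients, so that $c(A^*)=\bar c(A)^*$.

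\begin{lemma}\label{lem:upper}
For every $v\neq0$ and all $t+j\le g$, we have $\rank H^{(t,j)}\le\delta(A)$.
\end{lemma}

\begin{proof}
Let $p,q,c$ attain the defect. Write $e=\deg(p,q)$ and $T=A^*q(A)-p(A)$, and let
$$X=\{x\in K(v):\ c(A^*)Tx=0\ \text{ and }\ Tx\perp K_{\deg c}(v)\}.$$
The codimension of $X$ in $K(v)$ is at most $\delta(A)-e$. Division with remainder gives $K(v)=K_{\deg c}(v)+\bar c(A)K(v)$. So $Tx\perp K(v)$ for every $x\in X$.

Define
\begin{equation}\label{eq:Rt}
R_t=q(A)\big(X\cap K_{t-e}(v)\big)\subseteq K_t(v),
\end{equation}
where $K_{t-e}(v)=0$ for $t\le e$. The map $q(A)$ is injective on $K_{t-e}(v)$, because $q\neq0$ and $t\le g$. So the codimension of $R_t$ in $K_t(v)$ is at most $\delta(A)$. For $x\in X\cap K_{t-e}(v)$ and $i>t$,
$$\langle Av_i,q(A)x\rangle=\langle v_i,p(A)x\rangle+\langle v_i,Tx\rangle=0.$$
Hence all the vectors $P_tAv_i$ with $i>t$ are orthogonal to $R_t$.
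\end{proof}

The lower bound plays the role of Kronecker's theorem.

\begin{proposition}\label{prop:kron}
Let $1\le k\le\delta(A)$ and $2k\le d$. Then for almost every $v$, the grade is $d$ and $H^{(k,k)}$ is invertible.
\end{proposition}

Before proving the proposition, we deduce the first two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:len} and Corollary~\ref{cor:BM}]
Let $s=\min\{\delta(A),\lfloor(d-1)/2\rfloor\}$. If $t+j<g$, then $\min\{t,j\}\le\lfloor(d-1)/2\rfloor$. Lemmas~\ref{lem:linear} and~\ref{lem:upper} thus give $\len(A)\le s+1$. By Proposition~\ref{prop:kron}, some $v$ has grade $d>2s$ and an invertible block $H^{(s,s)}$; for $s=0$ this is trivial. So $\len(A)\ge s+1$ by Lemma~\ref{lem:linear}. The corollary follows because for nonderogatory matrices the defect is attained with $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
For the upper bound, take a recurrence of length $s+1$, and let the state be the image under $U$ of a fixed basis of $S_t$, padded with zeros. The lower bounds follow from Proposition~\ref{prop:kron} and Lemma~\ref{lem:BU}. For the last assertion, take $k=\min\{s,\lfloor N/4\rfloor\}$. Then $N-2k-1\ge N/4$, and $k+2\ge(s+1)/2$ because $2s<N$.
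\end{proof}

\subsection*{Generic vectors}

We need two facts on Krylov spaces of generic vectors. They hold for every operator $A$ on a finite-dimensional complex space. Each maximum over $v$ below is the maximal rank of a matrix that depends linearly on $v$. It is attained on a non-empty Zariski-open set, so finitely many such maxima can be attained at once.

\begin{lemma}[concavity]\label{lem:concave}
Let $L_1,\ldots,L_m$ be linear maps into a common space, and let
$$f(t)=\max_v\ \dim\big(L_1K_t(v)+\cdots+L_mK_t(v)\big).$$
Then $f(t+1)-f(t)\le f(t)-f(t-1)$ for all $t\ge1$. In particular, if $m=1$ then $f(t)=\min\{t,f(d)\}$.
\end{lemma}

\begin{proof}
Adding a scalar to $A$ does not change the spaces $K_t(v)$, so we may assume that $A$ is invertible. Write $W_t(v)=\sum_iL_iK_t(v)$. Choose $v$ so that both $v$ and $Av$ attain $f(t-1)$, $f(t)$ and $f(t+1)$. Then
$$W_{t+1}(v)=W_t(v)+W_t(Av)\qquad\text{and}\qquad W_{t-1}(Av)\subseteq W_t(v)\cap W_t(Av).$$
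So $f(t+1)\le2f(t)-f(t-1)$. If $m=1$, then $f(0)=0$ and $f(1)\le1$. The increments are then equal to one up to some point, and zero afterwards.
\end{proof}

When $A$ is diagonalizable, the next lemma is a case of Rado's theorem on independent transversals~\cite{Rado42}. The perturbation step in its proof is standard in the study of locally linearly dependent operators; see~\cite{BS99}.

\begin{lemma}\label{lem:rado}
For every linear map $T$, there is a monic divisor $a$ of the minimal polynomial of $A$ so that
$$\deg a+\rank\big(Ta(A)\big)\le\max_v\dim TK(v).$$
\end{lemma}

\begin{proof}
Choose $v$ that maximizes $\dim Ta(A)K(v)$ for each of the finitely many monic divisors $a$ of the minimal polynomial. The space of polynomials $b$ with $Tb(A)v=0$ contains the minimal polynomial. Let $a$ be the monic greatest common divisor of its elements, and let $T'=Ta(A)$. This space has codimension $\dim TK(v)$ in $\C[z]$, and codimension $\dim T'K(v)$ in $a\,\C[z]$. So
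$$\dim TK(v)=\deg a+\dim T'K(v).$$
It remains to show that the range of $T'$ is $T'K(v)$.

Suppose that $T'b(A)v=0$. We claim that $T'b(A)x\in T'K(v)$ for every vector $x$. Let $T'b_1(A)v,\ldots,T'b_m(A)v$ be a basis of $T'K(v)$. If the claim fails for $x$, then for small $\varepsilon\neq0$ the vectors
$$T'b_i(A)(v+\varepsilon x)\quad(i\le m)\qquad\text{and}\qquad T'b(A)(v+\varepsilon x)=\varepsilon\,T'b(A)x$$
are linearly independent. This contradicts the choice of $v$.

By the choice of $a$, the polynomials $b$ with $T'b(A)v=0$ have no common factor. So $1=\sum_ib'_if_i$ for some such polynomials $b_i'$ and some polynomials $f_i$. By the claim, $T'x=\sum_iT'b'_i(A)f_i(A)x\in T'K(v)$ for every $x$.
\end{proof}

\subsection*{Nonderogatory matrices}

The rational function comes from the following lemma, in which $B$ is an arbitrary operator.

\begin{lemma}\label{lem:cyclic}
Let $A,B$ be operators on a space $V$ of dimension $d\ge2s+2$, with $A$ nonderogatory. Assume that for every $y\in V$,
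$$\dim\big(K_{s+1}(y)+BK_{s+1}(y)\big)\le2s+1.$$
Then there are coprime polynomials $p$ and $q\ne0$ so that
$$\deg(p,q)+\rank\big(Bq(A)-p(A)\big)\le s.$$
\end{lemma}

\begin{proof}
We may assume that $s\ge0$ is the least integer for which the hypothesis holds. Let $f(t)=\max_y\dim(K_t(y)+BK_t(y))$. Then $f(s)=2s$, $f(s+1)\le2s+1$ and $f(d)=d$. By Lemma~\ref{lem:concave}, the increments of $f$ are non-increasing, so they are positive as long as $f(t)<d$. It follows that $f(s+1)=2s+1$ and $f(s+2)=2s+2$.

Consider the spaces of relations
$$\mathcal N_t(y)=\{(p,q)\in\Pol_t^2:\ Bq(A)y=p(A)y\}.$$
By the hypothesis, $\mathcal N_{s+1}(y)\neq0$ for every $y$. Let $\Omega$ be the set of $y$ with $K(y)=V$ and $\dim\mathcal N_{s+2}(y)=2$. Since $f(s+2)=2s+2$, this set is non-empty and Zariski-open. It is invariant under non-zero scaling.

Let $y\in\Omega$, and let $(p_1,q_1),(p_2,q_2)$ be a basis of $\mathcal N_{s+2}(y)$. For every $\lambda\in\C$,
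\begin{equation}\label{eq:shift}
0\neq(z-\lambda)\cdot\mathcal N_{s+1}\big((A-\lambda)y\big)\subseteq\mathcal N_{s+2}(y).
\end{equation}
So a non-trivial combination of the two basis pairs vanishes at $\lambda$, and hence $p_1q_2-p_2q_1$ vanishes at $\lambda$. As $\lambda$ is arbitrary, $p_1q_2=p_2q_1$. Thus all elements of $\mathcal N_{s+2}(y)$ are polynomial multiples of one coprime pair, which is unique up to a scalar. Call it the \emph{pair of $y$}. By~\eqref{eq:shift}, if $y$ and $(A-\lambda)y$ both lie in $\Omega$, then they have the same pair.

Fix $y_0\in\Omega$ with pair $(p,q)$. Let $\Lambda$ be the set of $(\lambda_1,\ldots,\lambda_{d-1})$ so that
$$(A-\lambda_i)\cdots(A-\lambda_1)y_0\in\Omega\qquad\text{for all }i\le d-1.$$
This set is Zariski-open. It is non-empty, because if $y\in\Omega$ then $(A-\lambda)y\in\Omega$ for all large $|\lambda|$. Since $K(y_0)=V$, the non-zero multiples of the vectors $(A-\lambda_{d-1})\cdots(A-\lambda_1)y_0$ with $(\lambda_i)\in\Lambda$ are dense in $V$. Each such vector $y$ has the pair $(p,q)$.

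Let $T=Bq(A)-p(A)$ and $\kappa=s-\deg(p,q)$. For $y$ as above, $\mathcal N_{s+1}(y)$ contains $(ap,aq)$ for some $a\neq0$. So $\kappa\ge0$, $\deg a\le\kappa$ and $Ta(A)y=0$. Therefore $\dim TK_{\kappa+1}(y)\le\kappa$ for a dense set of $y$, and hence for all $y$. Lemma~\ref{lem:concave} with $m=1$ gives $\rank T\le\kappa$.

Finally, if $q=0$ then $p$ is a non-zero constant and $\rank T=d>s$. So $q\neq0$.
\end{proof}

\subsection*{General matrices}

For a general matrix, Lemma~\ref{lem:cyclic} gives one rational function on each cyclic subspace. We show that these functions coincide.

\begin{proof}[Proof of Proposition~\ref{prop:kron}]
Let $B=A^*$ and $s=k-1$, so that $d\ge2s+2$. For a row vector $\varphi$, let $L(\varphi)=\spn\{\varphi B^i:i\ge0\}$. Let $\Gamma(\varphi,v)$ be the $2k\times2k$ matrix obtained by multiplying the rows $\varphi,\varphi B,\ldots,\varphi B^{2k-1}$ with the columns
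$$v,\ Av,\ \ldots,\ A^{k-1}v,\qquad Bv,\ BAv,\ \ldots,\ BA^{k-1}v.$$

Suppose that $v$ has grade $d$ and that $H^{(k,k)}$ is singular. Then there is a non-zero $x\in K_k(v)$ so that $Bx$ is orthogonal to $v_{k+1},\ldots,v_{2k}$. The vector $Bx-P_kBx$ is then orthogonal to $K_{2k}(v)$. Since $v^*B^i=(A^iv)^*$, this gives $\det\Gamma(v^*,v)=0$. It therefore suffices to prove that $\det\Gamma(v^*,v)$, a polynomial in $v$ and $\bar v$, is not identically zero. We assume that it is, and prove that $\delta(A)\le s$, which contradicts $k\le\delta(A)$.

\medskip
\emph{Step 1: separating rows from columns.}
A polynomial in $(\varphi,v)$ that vanishes whenever $\varphi=v^*$ is the zero polynomial. So $\Gamma(\varphi,v)$ is singular for all $\varphi$ and $v$. Fix $v$, and apply Lemma~\ref{lem:concave} with $m=1$ to the operator $\varphi\mapsto\varphi B$ and to the map that restricts a row vector to $K_k(v)+BK_k(v)$. The resulting function has $f(2k)<2k$, so $f(d)<2k$. In other words, for all $\varphi$ and $v$,
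\begin{equation}\label{eq:pairing}
\text{the pairing of $L(\varphi)$ with $K_{s+1}(v)+BK_{s+1}(v)$ has rank at most $2s+1$.}
\end{equation}

\medskip
\emph{Step 2: one rational function at each point.}
For a matrix $T$, let
$$\rho_T(\varphi,v)=\rank\big(\varphi B^iTA^jv\big)_{0\le i,j<d}.$$
This is the rank of the bilinear form $(\psi,x)\mapsto\psi Tx$ on $L(\varphi)\times K(v)$. Let $\Omega$ be the Zariski-open set of $(\varphi,v)$ with $\rho_I(\varphi,v)=d$. It contains $(v^*,v)$ for every $v$ of grade $d$.

Fix $(\varphi,v)\in\Omega$ and let $V=K(v)$. Then $\C^N$ is the direct sum of $V$ and the annihilator of $L(\varphi)$. Let $\Pi$ be the corresponding projection onto $V$, so that $\rho_T(\varphi,v)=\rank(\Pi T|_V)$. By~\eqref{eq:pairing}, applied to $\varphi$ and to all $y\in V$, the operators $A|_V$ and $\Pi B|_V$ satisfy the hypothesis of Lemma~\ref{lem:cyclic}. So there is a coprime pair $(p,q)$ with $q\neq0$ so that $T=Bq(A)-p(A)$ satisfies
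\begin{equation}\label{eq:local}
\deg(p,q)+\rho_T(\varphi,v)\le s.
\end{equation}

Now let $(p',q')$ be any coprime pair that is not proportional to $(p,q)$, and let $T'=Bq'(A)-p'(A)$. Then
$$Tq'(A)-T'q(A)=h(A),\qquad\text{where }h=p'q-pq'\neq0.$$
The operator $h(A)$ has rank at least $d-\deg h$ on $V$. Therefore
$$\rho_T(\varphi,v)+\rho_{T'}(\varphi,v)\ge d-\deg(p,q)-\deg(p',q').$$
By~\eqref{eq:local} and $d\ge2s+2$, we get $\deg(p',q')+\rho_{T'}(\varphi,v)\ge s+2$. We conclude that for every coprime pair $(p',q')$ and at every point of $\Omega$,
\begin{equation}\label{eq:gap}
\deg(p',q')+\rho_{T'}(\varphi,v)\neq s+1.
\end{equation}

\medskip
\emph{Step 3: the same function at all points.}
Fix $(\varphi_0,v_0)\in\Omega$, and let $(p,q)$ and $T$ satisfy~\eqref{eq:local} at this point. Let $\kappa=s-\deg(p,q)$. We claim that $\rho_T\le\kappa$ everywhere.

The bound holds on $L(\varphi_0)\times K(v_0)$. Choose a maximal pair of subspaces $\mathcal L\ni\varphi_0$ and $\mathcal V\ni v_0$ so that $\mathcal LB\subseteq\mathcal L$, $A\mathcal V\subseteq\mathcal V$, and $\rho_T\le\kappa$ on $\mathcal L\times\mathcal V$. Suppose that $\mathcal V\ne\C^N$. An eigenvector of $A$ on $\C^N/\mathcal V$ gives a larger subspace $\mathcal V'$ and a scalar $\lambda$ with $(A-\lambda)\mathcal V'\subseteq\mathcal V$. For every $v$,
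$$K(v)=\spn\{v\}+K\big((A-\lambda)v\big).$$
So $\rho_T\le\kappa+1$ on $\mathcal L\times\mathcal V'$. By~\eqref{eq:gap}, $\rho_T\le\kappa$ on $\Omega\cap(\mathcal L\times\mathcal V')$. This set is Zariski-open in $\mathcal L\times\mathcal V'$ and contains $(\varphi_0,v_0)$, so it is dense there. Hence $\rho_T\le\kappa$ on $\mathcal L\times\mathcal V'$, which contradicts maximality. The same argument, with the operator $\varphi\mapsto\varphi B$, shows that $\mathcal L$ contains all row vectors. The claim follows.

\medskip
\emph{Step 4: from cyclic subspaces to the whole space.}
Choose $\varphi$ that maximizes $\dim\big(L(\varphi)Ta(A)\big)$ for every monic divisor $a$ of the minimal polynomial of $A$. Let $\pi$ be the $d\times N$ matrix with rows $\varphi B^i$ for $i<d$. By Step~3, $\dim\pi TK(v)\le\kappa$ for all $v$. Lemma~\ref{lem:rado} gives a divisor $a$ with
$$\deg a+\rank\big(\pi Ta(A)\big)\le\kappa.$$
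The rank in this inequality equals $\dim\big(L(\varphi)Ta(A)\big)$, which is maximal over all row vectors. Apply Lemma~\ref{lem:rado} again, to the operator $\psi\mapsto\psi B$ and the map $\psi\mapsto\psi Ta(A)$. We get a non-zero polynomial $c$ with
$$\deg c+\rank\big(c(B)Ta(A)\big)\le\rank\big(\pi Ta(A)\big).$$
The polynomials $ap$, $aq$ and $c$ now show that $\delta(A)\le\deg(p,q)+\kappa=s$.
\end{proof}

\section{Lines and circles}

So far, the relation between $A$ and $A^*$ was used in one direction. Taking adjoints gives a second relation, and eliminating $A^*$ from the two restricts the rational function. The same elimination, without a low-rank term, is the classical way to bound the number of solutions of $r(z)=\bar z$; see~\cite{FM84,Liesen07}.

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Both choices of $T$ have the form $A^*q(A)-p(A)$ with $\deg(p,q)=1$ and $q\neq0$. So the condition implies $\delta(A)\le s$, and hence $\len(A)\le s+1$. If $A$ is nonderogatory, then
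$$\rank T\le\deg a+\deg c+\rank\big(c(A^*)Ta(A)\big),$$
which explains the last assertion.

Conversely, assume that $\len(A)\le s+1$. Since $d\ge s^2+4\ge2s+3$, Theorem~\ref{thm:len} gives $\delta(A)\le s$. Write the polynomials that attain the defect as $ap$, $aq$ and $c$, with $p,q$ coprime. Let $e=\deg(p,q)$ and $T=A^*q(A)-p(A)$. Then
$$\deg a+\deg c+\rank\big(c(A^*)Ta(A)\big)\le s-e.$$
It remains to show that $e=1$ and that $T$ has the stated form, up to a scalar.

Let $V=K(v)$ for some $v$ of grade $d$, and let $C=A|_V$. For a polynomial $R(w,z)=\sum R_{ij}w^iz^j$, write $R[C]=\sum R_{ij}(C^*)^iC^j$. Let
$$R_1=wq(z)-p(z),\qquad R_2=\bar q(w)z-\bar p(w).$$
Then $R_1[C]$ is the compression of $T$ to $V$, and $R_2[C]$ is its adjoint. The subspaces $a(A)V$ and $\bar c(A)V$ have codimensions at most $\deg a$ and $\deg c$ in $V$. So both operators have rank at most $s-e$. If $e=0$, then $R_1[C]$ is a non-zero multiple of $C^*-\lambda$ for a scalar $\lambda$, and has rank at least $d-1>s$. So $e\ge1$.

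Let $r=p/q$. Substituting $wq=p+R_1$ in $q(z)^eR_2$ gives
\begin{equation}\label{eq:elim}
q(z)^eR_2=h(z)+\sum_{l=0}^{e-1}w^lR_1\,b_l(z),\qquad h=q^e\cdot\big(\bar q(r)z-\bar p(r)\big),
\end{equation}
where $h$ and the $b_l$ are polynomials and $\deg h\le e^2+1$. Hence $h(C)$ has rank at most $(e+1)(s-e)$. If $h\ne0$, then
$$d\le e^2+1+(e+1)(s-e)=e(s-1)+s+1\le s^2+1,$$
which is false. So $h=0$, that is, $\bar r(r(z))=z$. Degrees of rational functions multiply under composition, so $e=1$.

The polynomial $R_1$ is irreducible because $p,q$ are coprime, and likewise $R_2$. By~\eqref{eq:elim}, $R_1$ divides $R_2$, so $R_2=\theta R_1$ for a scalar $\theta$. The two polynomials have conjugate coefficients, so $|\theta|=1$. After multiplying $p,q$ by a square root of $\theta$, we have $R_1=R_2$. This means that
$$T=\xi A^*A+\eta A^*+\bar\eta A+\zeta I\qquad\text{with }\xi,\zeta\in\R.$$
If $\xi=0$, then $\eta\ne0$, and $\tilde A=i(\bar\eta A+\frac\zeta2I)$ satisfies $\tilde A^*-\tilde A=-iT$. If $\xi\neq0$, then
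$$T/\xi=\big(A+\tfrac\eta\xi I\big)^*\big(A+\tfrac\eta\xi I\big)-\tau I$$
for a real $\tau$, which is non-zero by irreducibility. If $\tau<0$, then $T/\xi$ is positive definite and its compression to $V$ has rank $d>s$. So $\tau>0$, and we take $\tilde A=\tau^{-1/2}(A+\frac\eta\xi I)$.
\end{proof}

\section{Basic properties}

\subsection{The coefficients can be computed online}

Our models give the scalar coefficients for free. This only strengthens the lower bounds. We now explain why a recurrence of length $\delta(A)+1$ can be run without this help, given $p,q,c$ and at most $\delta(A)$ additional fixed vectors.

We use the notation from the proof of Lemma~\ref{lem:upper}. The space $X$ consists of the vectors in $K(v)$ that are orthogonal to $y_1,\ldots,y_m$, where $m\le\delta(A)$ and the $y_l$ span the range of $(c(A^*)T)^*$ together with $T^*K_{\deg c}(v)$. These vectors are computed in advance. Let $W_t$ be the orthogonal complement in $K_t(v)$ of the space $R_t$ from~\eqref{eq:Rt}. Then $\dim W_t\le\delta(A)$, and because $R_{t-1}\subseteq R_t$,
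$$W_t\subseteq W_{t-1}+\spn\{v_t\}.$$
Since $P_tAv_{t+1}\in W_t$, the next Arnoldi vector is obtained by orthogonalizing $Av_{t+1}$ against $W_t$ and $v_{t+1}$.

The coordinates of $R_t$ and $W_t$ in the Arnoldi basis are determined by the first $t-1$ columns of $H$ and by the inner products $\langle v_i,y_l\rangle$ with $i\le t$. The coefficients of the orthogonalization then give column $t+1$ of $H$. So each scalar is available by the time it is needed.

\subsection{Iterates are as hard as basis vectors}\label{sec:iterates}

Let $A$ be invertible, and let $y_t=P_tA^{-1}v$ be the optimal iterates, with $y_0=0$.

\begin{lemma}
For almost every $v$ and all $1\le t\le d$, the vector $y_t-y_{t-1}$ is a non-zero multiple of $v_t$.
\end{lemma}

\begin{proof}
We have $y_t-y_{t-1}=\langle A^{-1}v,v_t\rangle v_t$. If this vanishes, then $A^{-1}v-y_{t-1}$ is orthogonal to $K_t(v)$. So
$$\Delta(\varphi,x)=\det\big(\varphi(A^*)^iA^jx\big)_{0\le i,j<t}$$
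vanishes at $(v^*,A^{-1}v)$. The polynomial $\Delta$ is not zero, because $\Delta(x^*,x)$ is a positive Gram determinant when $x$ has grade $d$. Hence $\Delta(\varphi,A^{-1}v)$ is a non-zero polynomial in $(\varphi,v)$, and $\Delta(v^*,A^{-1}v)\neq0$ for almost every $v$.
\end{proof}

For such $v$, an algorithm that outputs the iterates can also output the Arnoldi vectors, by keeping the previous iterate in its state. Proposition~\ref{prop:kron} holds for almost every $v$ as well. So the lower bounds of Theorem~\ref{thm:space}, reduced by $2N$, hold for every continuous algorithm that outputs the optimal iterates.

\end{document}
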